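\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\Pu}[1]{\langle #1\rangle}
\newcommand{\Lau}[1]{(\!(#1)\!)}
\newcommand{\Pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\dd}{dd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\SP}{Spec}

\title{The Diophantine dimension of Ax's fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Diophantine dimension of a field is the infimum of the numbers
$\alpha$ for which the field is $C_\alpha$.  Ax showed that it is
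unbounded among fields of cohomological dimension $1$.  His examples
are Henselian fields with algebraically closed residue field of
characteristic $0$.  We compute the Diophantine dimension of every
such field of cohomological dimension $1$.  It is the greatest length
of a certain kind of chain of convex subgroups of the value group.
The upper bound uses rationally connected varieties, through the
converse theorem of Graber--Harris--Mazur--Starr.  As a consequence,
for all $1\leq c\leq n\leq\infty$ with $c$ finite, there is a field
with absolute Galois group $\widehat{\ZZ}^{c}$ and Diophantine
dimension exactly $n$.
\end{abstract}

\maketitle

\section{Statement of Results} \label{sec-int}

\mni
A system of forms over a field $K$ is \emph{isotropic} if it has a
nontrivial common zero over $K$, and \emph{anisotropic} otherwise.
For a real number $\alpha\geq 0$, the field is $C_\alpha$ if every
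form of degree $d$ in more than $d^\alpha$ variables is isotropic.
The \emph{Diophantine dimension} $\dd(K)$ is the infimum of these
$\alpha$, possibly infinite.  We say that $K$ is $T_n$ if every system
of forms of degrees $d_1,\dots,d_r$ in more than $d_1^n+\dots+d_r^n$
variables is isotropic.  Algebraically closed fields are $T_0$.  By
the argument of Tsen and Lang, every extension of transcendence degree
$1$ of a $T_n$ field is $T_{n+1}$, cf. \cite{Lang}.  If $K$ is $C_n$,
then $K\Lau{t}$ is $C_{n+1}$, \cite{Greenberg}.

\mni
Serre asked whether the cohomological dimension $\cd(K)$ is at most
$n$ for every $C_n$ field, \cite[II.4.5]{Serre}.  This is true for
$n\leq 2$, and Krashen and Matzri bound each $\cd_p(K)$ in terms of
$n$ and $p$, \cite{KM}.  The introduction of \cite{GK} is a recent
account of the comparison between the two dimensions.  There is no
inequality in the opposite direction.  Ax found a field of
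cohomological dimension $1$ with an anisotropic quintic form in ten
variables, and also a quasi-finite field that is not $C_n$ for any
$n$, \cite{Ax1}, \cite{Ax2}.  Colliot-Th\'el\`ene and Madore later
found a field of cohomological dimension $1$ with a cubic surface of
index $3$, \cite{CTM}.  These constructions give lower bounds.  For
instance, the quintic gives $\dd(K)\geq \log 10/\log 5=1.43\dots$.
They leave two problems: to compute the Diophantine dimension of the
fields constructed by Ax's method, and to find which finite values the
Diophantine dimension can take when the cohomological dimension is
$1$.  We solve the first problem, and we show that every positive
integer occurs in the second.

\mni
Ax's fields are towers of fields of Puiseux series in which only some
denominators are allowed.  Thus they are Henselian, with algebraically
closed residue field of characteristic $0$.  Every ordered Abelian
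group $\Gamma$ is the value group of such a field, e.g., of the field
of Hahn series $\CC\Lau{\Gamma}$.  The absolute Galois group is
$\prod_p\ZZ_p^{e_p}$, where $e_p$ is the dimension of $\Gamma/p\Gamma$
over $\mathbb{F}_p$.  So the cohomological dimension is at most $1$ if
and only if $[\Gamma:p\Gamma]\leq p$ for every prime $p$.

\mni
For a torsion-free Abelian group $\Lambda$, denote by $S(\Lambda)$ the
set of primes $p$ with $p\Lambda\neq\Lambda$.  A chain of convex
subgroups
$$
0=\Delta_0\subset\Delta_1\subset\dots\subset\Delta_n=\Gamma
$$
is \emph{admissible} if $S(\Delta_j/\Delta_{j-1})$ has at least two
elements for $1\leq j<n$, and $S(\Delta_n/\Delta_{n-1})$ is nonempty.
Denote by $n(\Gamma)$ the supremum of the lengths $n$ of admissible
chains, with $n(\Gamma)=0$ if $\Gamma$ is divisible.

\begin{thm} \label{thm-main}
Let $K$ be a Henselian valued field with value group $\Gamma$ whose
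residue field is algebraically closed of characteristic $0$.  If
$\cd(K)\leq 1$, then
$$
\dd(K)=n(\Gamma).
$$
If this number is finite, then $K$ is $T_{n(\Gamma)}$.
\end{thm}

\mni
For example, let $p_1,\dots,p_m$ be distinct primes, and let $\Gamma$
be the lexicographic product of the localizations
$\ZZ_{(p_1)},\dots,\ZZ_{(p_m)}$.  The theory of Tsen, Lang and
Greenberg shows that $\CC\Lau{\Gamma}$ is $C_m$.  Its Diophantine
dimension is in fact $\lceil m/2\rceil$.  The answer also depends on
the order of $\Gamma$.  The group
$(\ZZ_{(2)}\cap\ZZ_{(3)})\times\ZZ_{(5)}$ has two lexicographic
orders.  If the first factor is convex, as in Ax's first example, then
the Diophantine dimension is $2$.  If the second factor is convex,
then the field is $C_1$.

\begin{thm} \label{thm-pairs}
For every integer $c\geq 1$ and for every
$n\in\{c,c+1,\dots\}\cup\{\infty\}$, there is a field $K$ of
characteristic $0$ with absolute Galois group $\widehat{\ZZ}^{c}$,
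hence with $\cd(K)=c$, such that $\dd(K)=n$.  If $n$ is finite, then
$K$ is $C_n$.  In particular, every positive integer is the
Diophantine dimension of a quasi-finite field.
\end{thm}

\mni
So every pair of positive integers that is allowed by Serre's
conjectural inequality does occur.  We prove nothing about that
inequality itself.  The lower bound $\dd(K)\geq n(\Gamma)$ holds for
every valued field, but we do not obtain a formula for all Henselian
fields of cohomological dimension $\geq 2$.

\mni
The lower bound refines Ax's device of multiplying two anisotropic
forms whose degrees involve different primes.  We multiply many
systems of forms, and this removes the loss in the exponent.  For the
upper bound we divide a tower of Puiseux fields into blocks, and we
show that each block costs no more than one transcendental variable.
For this we restrict a parameter space to very general curves and
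apply \cite{GHMS}.  Starr used restriction to curves in a similar way
to pass from function fields to pseudo algebraically closed fields,
\cite{Starr13}, \cite{Starr17}.

\section{Anisotropic Systems in Every Degree} \label{sec-lower}

\mni
Let $F$ be a field.  For every integer $d\geq 1$, denote by
$\rho_F(d)$ the supremum of the ratios $N/r$ over all anisotropic
systems of $r$ forms of degree $d$ in $N$ variables over $F$.  The
form $x^d$ shows that $\rho_F(d)\geq 1$.  Several copies of an
anisotropic system, in disjoint sets of variables, form an anisotropic
system with the same ratio.  The first lemma is the argument of Lang
and Nagata, \cite{Lang}, \cite{Nagata}.

\begin{lem} \label{lem-LN}
If $F$ is $C_\alpha$ and is not algebraically closed, then
$\rho_F(d)\leq d^\alpha$ for every $d$.
\end{lem}

\begin{proof}
Otherwise there is an anisotropic system with $N/r>\lambda>d^\alpha$
for some real number $\lambda$.  Given an anisotropic form of degree
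$e$ in $M\geq r$ variables, substitute into it $\lfloor M/r\rfloor$
copies of the system, and set the remaining variables equal to $0$.
The result is an anisotropic form of degree $ed$ in
$\lfloor M/r\rfloor N$ variables.  This number is at least $\lambda M$
whenever $M$ is large.  Composing a norm form with itself gives
anisotropic forms with $M$ arbitrarily large.  Iterating, we obtain
anisotropic forms of degree $ed^j$ in at least $\lambda^jM$ variables
for every $j$.  This contradicts $C_\alpha$.
\end{proof}

\begin{lem} \label{lem-product}
For all positive integers $a$ and $b$,
$$
\rho_F(a+b)^{-1}\leq\rho_F(a)^{-1}+\rho_F(b)^{-1}.
$$
\end{lem}

\begin{proof}
Let $(f_1,\dots,f_r)$ and $(g_1,\dots,g_s)$ be anisotropic systems of
degrees $a$ and $b$.  After taking copies, assume that they are
systems in the same $N$ variables.  The coefficients of the polynomial
$(\sum_if_iT^i)(\sum_jg_jT^j)$ are $r+s-1$ forms of degree $a+b$.
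Since $F[T]$ is a domain, they form an anisotropic system.
\end{proof}

\begin{lem} \label{lem-val}
Let $v$ be a valuation on $F$ with residue field $k$ and value group
$\Lambda$.  If $[\Lambda:d\Lambda]\geq m$ for a positive integer $m$,
then $\rho_F(d)\geq m\,\rho_k(d)$.
\end{lem}

\begin{proof}
Define the valuation of a vector to be the least valuation of its
entries.  Lift an anisotropic system of degree $d$ over $k$ to a
system $f=(f_1,\dots,f_r)$ over the valuation ring.  Then
$v(f(x))=d\,v(x)$ for every nonzero $x\in F^N$.  Choose
$c_1,\dots,c_m\in F^\times$ whose valuations are distinct modulo
$d\Lambda$.  The nonzero summands of
$$
c_1f(x^{(1)})+\dots+c_mf(x^{(m)})\in F^r
$$
have distinct valuations.  So this is an anisotropic system of $r$
forms in $mN$ variables.
\end{proof}

\mni
Lemma \ref{lem-val} gains nothing in degrees prime to $S(\Lambda)$.
The next lemma shows that two primes are enough to reach every degree
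with almost no loss.

\begin{lem} \label{lem-sum}
Let $p$ and $q$ be distinct primes, and let $l\geq 1$ be an integer.
Every integer $d\geq l$ is a sum of at most $l+1$ positive integers,
each of which is divisible by an integer $m=p^xq^y$ with
$$
m\geq (pq)^{-l}(d/l)^{l/(l+1)}.
$$
\end{lem}

\begin{proof}
Set $T=(d/l)^{1/(l+1)}$.  Let $P$, resp. $Q$, be the largest power of
$p$, resp. of $q$, that is at most $T$.  Since $Q$ is prime to $P$, we
can successively choose integers $0\leq c_j<P$, for $j=0,\dots,l-1$,
such that
$$
d\equiv\sum_{i=0}^jc_iP^iQ^{l-i}\pmod{P^{j+1}}.
$$
Each of the $l$ terms $c_iP^iQ^{l-i}$ is less than $T^{l+1}=d/l$.  So
the difference between $d$ and their sum is $c_lP^l$ with $c_l>0$.
Finally, every $P^iQ^{l-i}$ is at least $(T/pq)^l$.
\end{proof}

\begin{defn}
Let $n\geq 0$ be an integer.  A field $F$ has \emph{property $U_n$} if
for every $\epsilon>0$ there exists $c>0$ such that
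$\rho_F(d)\geq c\,d^{n-\epsilon}$ for \emph{every} $d\geq 1$.
\end{defn}

\begin{prop} \label{prop-step}
Let $F$ be a valued field with value group $\Lambda$ whose residue
field $k$ has property $U_n$.
\begin{enumerate}
\item[(i)] If $S(\Lambda)$ is nonempty, then $\dd(F)\geq n+1$.
\item[(ii)] If $S(\Lambda)$ has at least two elements, then $F$ has
property $U_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\epsilon>0$, and let $c$ be the constant for $k$.  Since
$\Lambda$ is torsion-free, $[\Lambda:ab\Lambda]$ equals
$[\Lambda:a\Lambda][\Lambda:b\Lambda]$.  For $p\in S(\Lambda)$ and for
every power $d$ of $p$, Lemma \ref{lem-val} gives
$\rho_F(d)\geq c\,d^{n+1-\epsilon}$.  The field $F$ is not
algebraically closed, since $\Lambda$ is not divisible.  So Lemma
\ref{lem-LN} proves (i).

\mni
For (ii), let $p,q\in S(\Lambda)$ be distinct, fix $l$, and decompose
$d\geq l$ as in Lemma \ref{lem-sum}.  For a summand $a$ with its
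divisor $m$, we have $[\Lambda:a\Lambda]\geq m$ and $m\leq a\leq d$.
Thus
$$
\rho_F(a)\geq m\,\rho_k(a)\geq c\,m^{n+1}d^{-\epsilon}.
$$
By Lemma \ref{lem-product}, there is $c'>0$ independent of $d$ such
that
$$
\rho_F(d)\geq c'\,d^{(n+1)l/(l+1)-\epsilon}.
$$
Since $l$ and $\epsilon$ are arbitrary, $F$ has property $U_{n+1}$.
\end{proof}

\begin{prop} \label{prop-lower}
For every valued field $K$ with value group $\Gamma$, we have
$\dd(K)\geq n(\Gamma)$.
\end{prop}

\begin{proof}
Given an admissible chain of length $n$, let $k_j$ be the residue
field of the coarsened valuation with value group $\Gamma/\Delta_j$.
Then $k_n=K$, and $k_j$ has a valuation with residue field $k_{j-1}$
and value group $\Delta_j/\Delta_{j-1}$.  Every field has property
$U_0$.  By Proposition \ref{prop-step}(ii) and induction, $k_{n-1}$
has property $U_{n-1}$.  Now apply Proposition \ref{prop-step}(i).
\end{proof}

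\section{Rational Points over Fields of Puiseux Series}
\label{sec-Puiseux}

\mni
From here on, all fields have characteristic $0$.  For a field $k$,
denote by $k\{t\}$ the fraction field of the Henselization of
$k[t]_{(t)}$.  For a group $\ZZ\subset\Lambda\subset\QQ$, set
$$
k\Pu{\Lambda}=\bigcup_{1/N\in\Lambda}k\{t^{1/N}\}.
$$
This is a Henselian field with residue field $k$ and value group
$\Lambda$, and it is algebraic over $k(t)$.  The construction is
functorial in $k$, and it commutes with filtered unions.  Every
projective scheme over $k\Pu{\Lambda}$ is defined over some
$k\{t^{1/N}\}$.  After replacing $t$ by $t^{1/N}$ and $\Lambda$ by
$N\Lambda$, we may always assume that it is defined over $k\{t\}$.

\mni
Let $X$ be a smooth, projective scheme over $k\{t\}$.  Choose a
regular, flat, projective model $\mc{X}$ over the valuation ring whose
closed fiber $\sum_{i\in I}N_iD_i$ has simple normal crossings
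support.  For each nonempty $J\subset I$, set
$$
D_J^o=\bigcap_{i\in J}D_i\setminus\bigcup_{i\notin J}D_i,
\qquad m_J=\gcd(N_i:i\in J).
$$
Near a point of $D_J^o$ there are local equations $x_i$ of the $D_i$
and a unit $u$ such that
\begin{equation} \label{eq-local}
t=u\prod_{i\in J}x_i^{N_i}.
\end{equation}
Multiplying each $x_i$ by a unit $w_i$ divides $u$ by the $m_J$-th
power of $\prod w_i^{N_i/m_J}$.  So the $m_J$-th roots of $u$ glue to
a finite \'etale cover $U_J\to D_J^o$.  These are the covers used by
Denef and Loeser to count arcs, \cite{DL}, and the next lemma is a
form of their computation.

\begin{lem} \label{lem-arcs}
Assume that $\Lambda$ is not cyclic.  For every field extension
$k'/k$, the scheme $X$ has a $k'\Pu{\Lambda}$-point if and only if
$U_J$ has a $k'$-point for some $J$ with $1/m_J\in\Lambda$.
\end{lem}

\begin{proof}
A point over $k'\{s\}$, with $s^N=t$ and $1/N\in\Lambda$, specializes
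to a point $y\in D_J^o(k')$ for some $J$.  Comparing orders and
leading coefficients in \eqref{eq-local} shows that $m_J$ divides $N$
and that $u(y)$ is an $m_J$-th power in $k'$.

\mni
Conversely, suppose that $y\in D_J^o(k')$ lifts to $U_J(k')$.  After
base change, assume that $k'=k$.  Then $u$ is an $m_J$-th power in the
complete local ring of $\mc{X}$ at $y$.  Since $m_J$ is an integer
linear combination of the $N_i$, we can multiply the $x_i$ by units so
that $u=1$.  Since $\Lambda$ is not cyclic, there are arbitrarily
large multiples $N$ of $m_J$ with $1/N\in\Lambda$.  A large one can be
written as $\sum_{i\in J}a_iN_i$ with all $a_i>0$.  Extend the $x_i$
to a regular system of parameters.  Send $x_i$ to $s^{a_i}$, and send
the other parameters to $0$.  This sends $t$ to $s^N$, so it defines a
point of $X$ over $k\Lau{t^{1/N}}$.  By approximation,
\cite[Theorem 1]{Greenberg}, there is also a point over
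$k\{t^{1/N}\}$.
\end{proof}

\begin{prop} \label{prop-uniform}
Assume that $\Lambda$ is not cyclic.  For every projective scheme $X$
over $k\Pu{\Lambda}$, there is a projective $k$-scheme $Z$ such that
for every field extension $k'/k$,
$$
X(k'\Pu{\Lambda})\neq\emptyset\quad\text{if and only if}\quad
Z(k')\neq\emptyset.
$$
\end{prop}

\begin{proof}
By resolution of singularities and Noetherian induction, there is a
morphism $X'\to X$ from a finite disjoint union of smooth, projective
schemes that is surjective on points over every field.  So assume that
$X$ is smooth and defined over $k\{t\}$.  Let $U$ be the disjoint
union of the $U_J$ with $1/m_J\in\Lambda$.  Let $Z$ be a smooth,
projective $k$-scheme containing $U$ as a dense open subscheme.  By
Lemma \ref{lem-arcs}, it suffices to prove that $U$ has a $k'$-point
whenever $Z$ has one.

\mni
Since $Z$ is smooth, a $k'$-point of $Z$ deforms to a
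$k'\Lau{z}$-point of one of these $U_J$.  Its image in $D_J^o$
specializes to a point $y\in D_{J'}^o(k')$ with $J'\supset J$.  Write
$t=u'\prod_{i\in J'}x_i^{N_i}$ near $y$.  Then the value of
$u'\prod_{i\in J'\setminus J}x_i^{N_i}$ in $k'\Lau{z}$ is a nonzero
$m_J$-th power.  The integer $m_{J'}$ divides $m_J$ and all of these
$N_i$.  So the value of $u'$ is an $m_{J'}$-th power, and hence so is
its residue $u'(y)$.  Thus $U_{J'}$ has a $k'$-point.  Also
$1/m_{J'}\in\Lambda$, since $m_{J'}$ divides $m_J$.
\end{proof}

\section{Rationally Connected Varieties over Two-Step Towers}
\label{sec-RC}

\mni
We borrow the following term from \cite{Starr17}, where the condition
also covers specializations.  Only smooth varieties are needed here.

\begin{defn}
A field $k$ of characteristic $0$ is \emph{RC solving} if every
smooth, projective, geometrically rationally connected $k$-variety has
a $k$-point.
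\end{defn}

\mni
Let $\kappa$ be algebraically closed.  Every extension of $\kappa$ of
transcendence degree $1$ is RC solving, \cite{GHS}.  In particular
this holds for every $\kappa\Pu{\Lambda}$.  In this section we prove
it for certain towers of transcendence degree $2$.  The proof uses the
following theorem of Esnault, Levine and Wittenberg.

\begin{thm}[\cite{ELW}] \label{thm-ELW}
Let $Z$ be a proper scheme over the fraction field of a Henselian DVR
whose residue field is algebraically closed of characteristic $0$.
The greatest common divisor of the degrees of the closed points of $Z$
divides $\chi(Z,\mc{E})$ for every coherent sheaf $\mc{E}$.
\end{thm}

\begin{prop} \label{prop-twostep}
Let $\Lambda$ and $\Lambda'$ be groups between $\ZZ$ and $\QQ$ such
that $S(\Lambda)=\{p\}$ and $p\notin S(\Lambda')$.  Then
$\kappa\Pu{\Lambda}\Pu{\Lambda'}$ is RC solving.
\end{prop}

\begin{proof}
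Set $k=\kappa\Pu{\Lambda}$.  Every finite extension of $k$ has degree
a power of $p$.  A projective $k$-scheme with a coherent sheaf is
defined over one of the discretely valued fields whose union is $k$.
Thus, by Theorem \ref{thm-ELW}, it has a $k$-point if the Euler
characteristic of the sheaf is prime to $p$.

\mni
Let $X$ be a smooth, projective, geometrically rationally connected
variety over $k\Pu{\Lambda'}$.  Assume that it is defined over
$k\{t\}$, and choose $\mc{X}$ as in Section \ref{sec-Puiseux}.  The
group $\Lambda'$ contains $\ZZ[1/p]$.  So by Lemma \ref{lem-arcs}, it
suffices to find $J$ such that $m_J$ is a power of $p$ and
$U_J(k)\neq\emptyset$.  Let $M=p^bn$ be a common multiple of the
$N_i$, where $n>1$ is prime to $p$.  Let $\zeta\in\kappa$ be a
primitive $n$-th root of unity.

\mni
\textbf{An Equivariant Model.}
The variety $X$ descends to a variety $X_0$ over a subfield
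$k(B_0)\subset k\{t\}$, where $B_0$ is a smooth, projective curve and
$t$ is a uniformizer at a $k$-point of $B_0$.  Let $B$ be the smooth,
projective curve with function field $k(B_0)(s)$, where $s^M=t$.  Over
the given point of $B_0$ it has a single point $o$, which is a
$k$-point with uniformizer $s$.  Let $g$ be the automorphism of $B$
over $B_0$ with $g^*s=\zeta s$.  By equivariant resolution of
singularities, there is a smooth, projective $k$-variety $Y$ with an
action of $\langle g\rangle$ and an equivariant morphism $f:Y\to B$
whose generic fiber is $X_0\otimes_{k(B_0)}k(B)$, with $g$ acting on
the second factor.  Denote by $Y_o$ the scheme-theoretic fiber over
$o$.

\mni
The sheaves $R^if_*\omega_Y$ are torsion-free,
\cite[Theorem 2.1]{Kollar}, and so they are locally free on the curve
$B$.  By duality, the $R^if_*\OO_Y$ are also locally free.  Since the
generic fiber is rationally connected, they vanish for $i>0$, and
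$f_*\OO_Y=\OO_B$.  By cohomology and base change,
\begin{equation} \label{eq-trace}
\sum_i(-1)^i\,\text{Tr}\bigl(g^*\mid H^i(Y_o,\OO_{Y_o})\bigr)=1.
\end{equation}

\mni
\textbf{A Rational Fixed Point.}
The fixed scheme $Y^g$ is smooth and projective over $k$.  Set
$A=\ZZ[\zeta,1/n]$.  For an equivariant vector bundle on $Y^g$ with
eigenbundles $\mc{E}_j$ for the eigenvalues $\zeta^j$, its
\emph{trace} is $\sum_j\zeta^j[\mc{E}_j]\in K_0(Y^g)\otimes A$.  Let
$\nu$ be the alternating sum of the traces of the exterior powers of
the conormal bundle of $Y^g$.  On each component, the rank of $\nu$ is
a product of factors $1-\zeta^j$ with $\zeta^j\neq 1$, and these are
units of $A$.  Classes of rank $0$ are nilpotent.  So $\nu$ is
invertible in $K_0(Y^g)\otimes A$.

\mni
Let $\xi$ be the trace of the restriction to $Y^g$ of
$[\OO_Y]-[\OO_Y(-Y_o)]$.  The Lefschetz--Riemann--Roch formula,
\cite{Donovan}, says that the left side of \eqref{eq-trace} equals
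$\chi(Y^g,\xi\nu^{-1})$.  Since $g$ has finitely many fixed points on
$B$, every component of $Y^g$ is either contained in $Y_o$ or disjoint
from $Y_o$.  On those of the second kind, $\xi$ is zero.  Thus, for
the union $Z$ of those of the first kind, $1$ is an $A$-linear
combination of Euler characteristics of vector bundles on $Z$.  Since
$p$ is not a unit of $A$, one of these Euler characteristics is prime
to $p$.  Therefore $Z$ has a $k$-point $z$.

\mni
\textbf{An Equivariant Arc.}
Choose a regular system of parameters $(w_i)$ of $Y$ at $z$ such that
$g^*w_i=\zeta^{a_i}w_i$, with all $a_i>0$.  Let $g$ act on
$k\Pow{\sigma}$ by $\sigma\mapsto\zeta\sigma$.  For $c_i\in k$, the
arc $w_i\mapsto c_i\sigma^{a_i}$ is equivariant.  Choose the $c_i$ so
that the initial form of $s$ for the weights $a_i$ does not vanish at
$(c_i)$.  Then the image of $s$ is nonzero.  By equivariance it equals
$\sigma^eh(\tau)$, where $\tau=\sigma^n$, where $h$ is a unit of
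$k\Pow{\tau}$, and where $e\equiv 1\pmod n$.

\mni
The generic point of the arc lies in the generic fiber of $f$.  Its
image in $X_0$ is invariant under $g$, so it is defined over
$k\Lau{\tau}$.  The embedding of $k(B_0)$ in $k\Lau{\tau}$ extends to
the Henselization $k\{t\}$.  By properness we obtain an arc
$\SP k\Pow{\tau}\to\mc{X}$ along which
$$
t=\tau^{ep^b}h(\tau)^M.
$$
Its closed point $y$ lies in $D_J^o(k)$ for some $J$.  Comparing
orders in \eqref{eq-local}, $m_J$ divides $ep^b$.  It also divides
$M=np^b$, and so it divides $p^b$.  Comparing leading coefficients,
$u(y)$ is an $m_J$-th power, because $m_J$ divides $M$ and every $N_i$
with $i\in J$.  Thus $y$ lifts to $U_J(k)$.
\end{proof}

\section{Transfer from Function Fields of Curves} \label{sec-transfer}

\mni
A \emph{pseudosection} of a proper morphism of complex varieties
$\pi:\mc{Z}\to B$ is a subvariety of $\mc{Z}$ that dominates $B$ and
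whose general fiber has a rationally connected desingularization.

\begin{thm}[{\cite[Theorem 1.3]{GHMS}}] \label{thm-GHMS}
For every normal complex variety $B$ of positive dimension and for
every integer $e>0$, there is a bounded family of morphisms
$h:C\to B$ from smooth, irreducible curves with the following
property.  For every proper morphism $\pi:\mc{Z}\to B$ of relative
dimension at most $e$, the pullback of $\pi$ by a very general $h$ has
a section if and only if $\pi$ has a pseudosection.
\end{thm}

\mni
Fix non-cyclic groups $\Lambda_1,\dots,\Lambda_l$ between $\ZZ$ and
$\QQ$, where $l\geq 0$.  For every field $k$, set
$$
\Phi(k)=k\Pu{\Lambda_1}\cdots\Pu{\Lambda_l}.
$$

\begin{prop} \label{prop-transfer}
If $\Phi(\CC)$ is $T_n$, then $\Phi(k)$ is $T_{n+1}$ for every RC
solving field $k$ that strictly contains $\ol{\QQ}$.
\end{prop}

\begin{proof}
Consider a system of forms of degrees $d_1,\dots,d_r$ over $\Phi(k)$
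in more than $\sum d_j^{n+1}$ variables.  It is defined over
$\Phi(k_1)$ for a subfield $k_1=\ol{\QQ}(B)$ of $k$, where $B$ is a
smooth, affine $\ol{\QQ}$-variety of positive dimension.  Apply
Proposition \ref{prop-uniform} $l$ times, beginning with the zero
scheme of the system.  This gives a projective $k_1$-scheme $Z$ such
that for every extension $k'/k_1$, the system is isotropic over
$\Phi(k')$ if and only if $Z$ has a $k'$-point.  Extend the reduced
irreducible components of $Z$ to varieties $\mc{Z}_i$ that are
projective over $B$.

\mni
Let $h:C\to B_\CC$ be very general in the family of Theorem
\ref{thm-GHMS}, for $e$ larger than every $\dim\mc{Z}_i$.  We may
assume that no nonzero function $\phi\in\ol{\QQ}[B]$ vanishes on
$h(C)$.  Indeed, there are countably many $\phi$, and after
multiplying by another function we may assume that $\phi$ is not a
square.  The double cover $w^2=\phi$ then has no pseudosection, but it
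has a section over every curve on which $\phi$ vanishes.  Thus $h$
defines an embedding of $k_1$ in $\CC(C)$.

\mni
The fields $\Phi(\CC)\subset\Phi(\CC(C))$ have transcendence degrees
$l$ and $l+1$ over $\CC$.  So $\Phi(\CC(C))$ is $T_{n+1}$, and $Z$ has
a $\CC(C)$-point.  Hence some $\mc{Z}_i$ has a section over $C$.  By
Theorem \ref{thm-GHMS}, it has a pseudosection over $B_\CC$.

\mni
This pseudosection is defined over the coordinate ring of some
$\ol{\QQ}$-variety $T$.  After enlarging this ring, a
desingularization of its generic fiber spreads out to a smooth,
projective family with rationally connected fibers over a dense open
subset of $B\times T$, together with a $B$-morphism to $\mc{Z}_i$.
Restrict to a general point of $T(\ol{\QQ})$.  This gives a smooth,
projective, geometrically rationally connected $k_1$-variety that maps
to $Z$.  Since $k$ is RC solving, $Z$ has a $k$-point.  Therefore the
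system is isotropic over $\Phi(k)$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-pairs}}
\label{sec-proofs}

\mni
Let $K$ be as in Theorem \ref{thm-main}.  Proposition \ref{prop-lower}
gives $\dd(K)\geq n(\Gamma)$.  It remains to prove that $K$ is
$T_{n(\Gamma)}$ when $n(\Gamma)$ is finite.  If $\Gamma$ is divisible,
then $K$ is algebraically closed.  So assume that $S(\Gamma)$ is
nonempty.

\mni
\textbf{The Layers of the Value Group.}
For $p\in S(\Gamma)$, let $\Delta(p)$ be the largest $p$-divisible
convex subgroup of $\Gamma$.  Convex subgroups are pure, so the index
of $p$-th multiples is multiplicative along a chain of convex
subgroups.  Since $[\Gamma:p\Gamma]=p$, it follows that for convex
subgroups $\Delta\subset\Delta'$,
\begin{equation} \label{eq-layer}
p\in S(\Delta'/\Delta)\quad\text{if and only if}\quad
\Delta\subseteq\Delta(p)\subsetneq\Delta'.
\end{equation}
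Primes outside $S(\Gamma)$ belong to no $S(\Delta'/\Delta)$.  If there
were infinitely many distinct subgroups $\Delta(p)$, then
\eqref{eq-layer} would give arbitrarily long admissible chains.  So
there are finitely many, say
$\Gamma_0\subsetneq\dots\subsetneq\Gamma_{m-1}$.  Set
$\Gamma_m=\Gamma$ and $S_j=S(\Gamma_j/\Gamma_{j-1})$.  The group
$\Gamma_0$ is divisible, and the sets $S_1,\dots,S_m$ are nonempty and
disjoint.

\mni
By \eqref{eq-layer}, the quotient of $\Gamma_j/\Gamma_{j-1}$ by every
nonzero convex subgroup is divisible.  This means that
$\Gamma_j/\Gamma_{j-1}$ is \emph{regular}, \cite{Conrad}.  By the
theorem of Robinson and Zakon, \cite{RZ}, a discrete regular group is
elementarily equivalent to $\ZZ$, and two dense regular groups are
elementarily equivalent if their subgroups of $p$-th multiples have
the same index for every $p$.  In the discrete case, set
$\Lambda_j=\ZZ$.  Then $S_j$ contains every prime, so this case occurs
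only for $m=1$.  In the dense case, let $\Lambda_j\subset\QQ$ be
generated by the numbers $1/p$ for $p\in S_j$ and by the numbers
$1/p^a$ for $p\notin S_j$ and $a\geq 1$.  This group is not cyclic.
In both cases $S(\Lambda_j)=S_j$, and $\Lambda_j$ is elementarily
equivalent to $\Gamma_j/\Gamma_{j-1}$.

\mni
\textbf{Reduction to a Tower of Puiseux Fields.}
Let $k_j$ be the residue field of the coarsened valuation with value
group $\Gamma/\Gamma_j$.  Then $k_0$ is algebraically closed, $k_m$
equals $K$, and $k_j$ is Henselian with residue field $k_{j-1}$ and
value group $\Gamma_j/\Gamma_{j-1}$.  By the Ax--Kochen--Ershov
theorem, \cite{AK}, two Henselian fields of residue characteristic $0$
are elementarily equivalent if their residue fields are and their
value groups are.  By induction, $K$ is elementarily equivalent to
$$
k_0\Pu{\Lambda_1}\cdots\Pu{\Lambda_m}.
$$
Since $T_n$ is expressed by a set of first order sentences, we may
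replace $K$ by this tower.

\mni
\textbf{Division into Blocks.}
Divide $1,\dots,m$ into consecutive blocks as follows.  Let $j$ be the
least index not yet used.  If $S_j$ has just one element and $j<m$,
then the next block is $\{j,j+1\}$.  Otherwise it is $\{j\}$.  Let $n$
be the number of blocks.  For every block except possibly the last,
the union of its sets $S_j$ has at least two elements.  So the
subgroups $\Gamma_j$ at the ends of the blocks, preceded by $0$, form
an admissible chain.  Thus $n\leq n(\Gamma)$.

\mni
Let $\Psi_a$ be the construction $k\mapsto k\Pu{\Lambda_j}$, resp.
$k\mapsto k\Pu{\Lambda_j}\Pu{\Lambda_{j+1}}$, for the $a$-th block.
For every algebraically closed field $\kappa$, the field
$\Psi_a(\kappa)$ is RC solving.  For a block with one index this is
\cite{GHS}.  For a block with two indices it is Proposition
\ref{prop-twostep}, since $S_j$ and $S_{j+1}$ are disjoint.

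\mni
Set $\Phi_a=\Psi_n\circ\dots\circ\Psi_{a+1}$ for $0\leq a\leq n$.  We
claim that $\Phi_a(\kappa)$ is $T_{n-a}$ for every algebraically
closed field $\kappa$.  For $a=n$ this says that $\kappa$ is $T_0$.
Assume the claim for some $a\geq 1$.  The groups occurring in $\Phi_a$
are not cyclic, and $\Phi_a(\CC)$ is $T_{n-a}$.  By Proposition
\ref{prop-transfer}, the field
$$
\Phi_{a-1}(\kappa)=\Phi_a(\Psi_a(\kappa))
$$
is $T_{n-a+1}$.  This proves the claim by descending induction.  In
particular $K=\Phi_0(k_0)$ is $T_n$.  Therefore
$\dd(K)\leq n\leq n(\Gamma)\leq\dd(K)$, which proves Theorem
\ref{thm-main}.

\mni
\textbf{Prescribing Both Dimensions.}
Let $c\leq n$ be as in Theorem \ref{thm-pairs}.  Partition the set of
all primes into $n-c+1$ sets $S_1,S_2,\dots$, or into infinitely many
sets if $n=\infty$, each with at least two elements.  Choose
$\Lambda_j\subset\QQ$ with $S(\Lambda_j)=S_j$.  Let $\Gamma$ be the
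direct sum of the $\Lambda_j$, ordered by the sign of the last nonzero
coordinate.  Then $[\Gamma:p\Gamma]=p$ for every $p$, so
$K_0=\CC\Lau{\Gamma}$ has absolute Galois group $\widehat{\ZZ}$.  The
proper convex subgroups of $\Gamma$ are the partial sums, so
$n(\Gamma)=n-c+1$.

\mni
The field $K=K_0\Lau{t_1}\cdots\Lau{t_{c-1}}$ has absolute Galois
group $\widehat{\ZZ}^c$.  Its value group contains $\Gamma$ as a
convex subgroup, followed by $c-1$ quotients isomorphic to $\ZZ$.  So
$\dd(K)\geq n$ by Proposition \ref{prop-lower}.  If $n$ is finite,
then $K_0$ is $C_{n-c+1}$ by Theorem \ref{thm-main}, and $K$ is $C_n$
by \cite{Greenberg}.  This proves Theorem \ref{thm-pairs}.

\end{document}
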